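\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cF}{{\cal F}}
\newcommand{\cD}{{\cal D}}
\newcommand{\bn}{{\bf n}}
\begin{document}

\begin{center}
{\Large\bf Dilaton Dominance and Gravitino Production after Inflation\\ in Modular Invariant Supergravity\\[3pt] with an Arbitrary Dilaton K\"ahler Potential}\\
\vspace{16pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Supersymmetry breaking (SSB) and gravitino production are studied analytically in the modular invariant supergravity of a dilaton $S$, a modulus $T$ and a gaugino condensate $Y$. The condensate is kept dynamical and the dilaton K\"ahler potential is left arbitrary. For the minimal superpotential we prove that every Minkowski or de Sitter minimum with a sub-Planckian condensate lies at a self-dual point of $T$. For all threshold functions $j^{n/3}(j-1728)^{m/2}$ we prove that the F-term of $T$ vanishes in every such minimum with small vacuum energy. Dilaton dominance is therefore forced. In Minkowski vacua connected to weak coupling, the share of SSB not carried by the dilaton is at most about $|Y|^2/(T+T^*)$, and $T$ has no tree-level two-body decay containing a gravitino. The rate for $Y$ into gravitino pairs is found in closed form, and to leading order it never exceeds $m_{3/2}m_Y^2/32\pi M_P^2$. Such vacua exist, and the dilaton can roll to them along an inflationary plateau while being too light to decay into gravitinos.
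\end{abstract}

\section{Introduction}

Observations of the cosmic microwave background point to an early epoch of inflation. When this epoch is described in $N=1$ supergravity, one must ask which field breaks supersymmetry in the final vacuum and which scalars decay into gravitinos. The second question is pressing because heavy moduli generically do so with a large branching ratio \cite{EHT,NY}.

Takagi et al.\ \cite{Takagi} examined both questions in the modular invariant model of Ref.\cite{FMTV}. At one point of parameter space they found numerically that the dilaton, their inflaton, carries $96.9\%$ of SSB and the modulus $3.1\%$. They also found that $T$ and $Y$ decay into gravitino pairs while the inflaton does not.

Most other work eliminates $Y$ and uses $W=\Omega(S)H(T)/\eta^6(T)$ \cite{FILQ,CFILQ}. Corrections to the dilaton K\"ahler potential can then stabilize $S$ \cite{BD,Casas,BGW}. Minima with $F^T=0$ at the self-dual points are known \cite{BGW,LRW,KW}, and the vacuum is often assumed to be one of them \cite{LN}. What has been missing is a proof that there are no minima with $F^T\neq0$. The no-go theorems of Leedom, Righi and Westphal \cite{LRW} require either $F^S=0$, or a tree-level dilaton with $F^T=0$. Their class B-3, with $F^S\ne0$ and $T$ away from the self-dual points, was left open, and the surveys of this potential are numerical \cite{GIU,NPP,KW,TW}. The conjecture \cite{CFILQ} that all extrema lie on the boundary of the fundamental domain or on the real axis fails for some $H\neq1$ \cite{NPP,LRW}, and we know of no proof for $H=1$.

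We first describe the model. In Planck units,
\begin{gather}
K=k(S,S^*)-3\ln(T+T^*-|Y|^2),\qquad W=3bY^3\ln\big[c\,e^{S/3b}\zeta\big],\\
\zeta=Y\eta^2(T)H^{-1/3},\qquad H=j^{n/3}(j-1728)^{m/2}.
\end{gather}
Here $b,c>0$, $m$ and $n$ are non-negative integers, and $k$ is any smooth function with $k_{SS^*}>0$. The model of Refs.\cite{Takagi,FMTV} has $H=1$ and $k=-\ln(S+S^*)$. We work where $Y\neq0$ and $H\neq0$, and define
\begin{gather*}
t=T+T^*,\quad y=\frac{|Y|^2}{t},\quad z=\frac{y}{1-y},\quad \ell=\frac Sb+3\ln(c\zeta),\quad w=1+\ell,\\
u=\ln\big(t|\eta|^4|H|^{-2/3}\big),\qquad g_H=t\,\partial_Tu .
\end{gather*}
With $\rho=t-|Y|^2$, the scalar potential is
\[
V=e^K\Big[\frac{|W_S+k_SW|^2}{k_{SS^*}}+\frac{\rho}{3}|W_Y+Y^*W_T|^2+\frac13|\rho W_T-3W|^2-3|W|^2\Big].
\]
We insert $W=bY^3\ell$, $W_S=Y^3$, $W_Y=3bY^2w$ and $W_T=3bY^3(g_H-1)/t$. The second and third terms become $3b^2|Y|^6$ times $|w-y+yg_H|^2/z$ and $|w-y-(1-y)g_H|^2$. The terms linear in $g_H$ cancel, leaving
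\begin{gather}
V=\cF+3(1+z)M^2\Big(\frac{|w|^2}{y}+|g_H|^2-1\Big),\label{V}\\
\cF=e^kz^3\,\frac{|1+bk_S\ell|^2}{k_{SS^*}},\qquad M^2=\frac{b^2e^kz^3}{(1+z)^2}.\nonumber
\end{gather}
Here $\cF\geq0$ is the dilaton F-term energy, and the F-term of the modulus has size $|F^T|=Mt|g_H|$.

The potential printed in Ref.\cite{Takagi} is $3(S+S^*)^2$ times (\ref{V}). Since $V\simeq-1.25\,m_{3/2}^2$ is nonzero at the minimum quoted there, that point is not stationary for $V$. The vacuum therefore has to be determined afresh. We establish the following.

\begin{itemize}
\item[(A)] For $H=1$, every stationary point has $T$ on the boundary of the fundamental domain or on the real axis. Every local minimum with $V\geq0$ and $z\leq14$ has $T=1$ or $T=e^{i\pi/6}$, up to duality.
\item[(B)] For all $m,n$, every local minimum with $0\le V\le m_{3/2}^2/100$ and $y\le1/5$ has $F^T=0$.
\end{itemize}
The bounds on $y$ and $z$ are mild, since the effective theory needs $y\ll1$; Ref.\cite{Takagi} has $y=3.86\times10^{-5}$. For the next two results we take a Minkowski minimum with $y\le1/5$, and assume $k=k(S+S^*)$ with $k'<0$. This sign is automatic if $k''>0$ all the way to weak coupling, where $k'\to0$.
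\begin{itemize}
\item[(C)] The shares of SSB satisfy $r_T=0$ and $0<r_Y=1-r_S<9y/(3-y)^2$.
\item[(D)] At tree level $T$ has no two-body decay containing a gravitino. The two condensate states decay into gravitino pairs at the rate (\ref{rate}).
\end{itemize}
Section 4 shows that these vacua exist and can be reached by dilaton inflation. All numerical constants in the proofs come from the first few terms of the Eisenstein series.

\section{Gravitino mass, stabilization of the modulus and F-term SSB}

We use $S,\zeta,T$ as coordinates. Then $y=|\zeta|^2e^{-u}$, and
\begin{equation}
G=K+\ln|W|^2=k+3\ln z+\ln|b\ell|^2,\qquad m_{3/2}=(1+z)M|\ell| .\label{G}
\end{equation}
At fixed $S$ and $\zeta$, the modulus enters $V$ only through $u$ and $|g_H|$.

\paragraph{Modular identities.}
We say that $X$ has spin $s$ if $t^{-s}X\,dT^s$ is modular invariant, and put $DX=t\partial_TX+sX$ and $\bar DX=t\partial_{T^*}X-sX$. A geodesic obeys $dT/d\xi=t\omega$ with $|\omega|=1$ and $\omega'=\omega^2-1$. Along it we write $\hat X=\omega^sX$, so that
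\begin{equation}
\hat X'=\omega^{s+1}DX+\omega^{s-1}\bar DX.\label{hat}
\end{equation}
Let $a=\pi t/6$, and let $E_2,E_4,E_6$ be the Eisenstein series in $Q=e^{-2\pi T}$. The functions $g=1-aE_2$, $h=a^2E_4$ and $f=a^3E_6$ have spins $1,2,3$. Ramanujan's differential equations \cite{Zagier} become
\begin{equation}
Dg=g^2-h,\quad Dh=4(gh+f),\quad Df=6(gf+h^2),\label{Ram}
\end{equation}
with $\bar Dg=-1$ and $\bar Dh=\bar Df=0$. Put $\alpha=f/h$ and $\beta=h^2/f$. Since $D\ln j=12\alpha$ and $D\ln(j-1728)=12\beta$, we have
\begin{gather}
g_H=g-\Lambda,\qquad \Lambda=\tfrac43n\alpha+2m\beta,\label{gH}\\
h_H\equiv g_H^2-Dg_H=h+\Lambda^2+\tfrac43n\alpha(6\beta-4\alpha)+2m\beta(8\alpha-6\beta).\label{hH}
\end{gather}
Again $\bar Dg_H=-1$ and $\bar Dh_H=0$.

\paragraph{A stability criterion.}
At fixed $S$ and $\zeta$,
\begin{gather*}
Dy=-yg_H,\qquad D\cF=-3(1+z)g_H\cF,\qquad DM^2=-(3+z)g_HM^2,\\
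D|g_H|^2=(|g_H|^2-1)g_H-h_Hg_H^*.
\end{gather*}
We differentiate (\ref{V}) and then use (\ref{V}) to eliminate $|w|^2$. This gives the identity on which the rest of the paper depends:
\begin{equation}
t\,\partial_TV=-(1+z)\big[(2V+\cF)\,g_H+3M^2h_H\,g_H^*\big].\label{master}
\end{equation}
Consider a stationary point with $g_H\neq0$, and the geodesic through it with $\omega=g_H^*/|g_H|$. There $\hat g_H>0$, and (\ref{master}) requires
\begin{equation}
3M^2\hat h_H=-(2V+\cF).\label{first}
\end{equation}
Thus $h_Hg_H^{*2}$ is real, and it is non-positive if $V\geq0$.

Suppose also that $h_H\ne0$, and differentiate $V'=2\re(\omega t\partial_TV)$ once more. The terms containing $\hat g_H'$ cancel by (\ref{first}), and
\[
V''=2(1+z)|g_H|^2\big[(2V+\cF)(4z+\re\Xi)-12(1+z)V\big],\qquad \Xi\equiv\frac{Dh_H}{g_Hh_H}.
\]
A local minimum with $V\geq0$ must therefore satisfy
\begin{equation}
\re\Xi\geq-4z .\label{second}
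\end{equation}
Conditions (\ref{first}) and (\ref{second}) hold whatever $k$ is.

\paragraph{The minimal superpotential.}
Let $H=1$ and write $Q=re^{i\varphi}$, with $r=e^{-6a}$. By duality and reflection it suffices to take $|T|\geq1$ and $0\le\varphi\le\pi$. There $a\geq\pi/2\sqrt3$ and $r<1/230$.

Let $\Sigma=\sum_{l\ge1}c_lQ^l$, where $c_l$ is either divisor sum $\sigma_1(l)$ or $\sigma_3(l)$, and let $\dot\Sigma=Q\,d\Sigma/dQ$. For $0<\varphi<\pi$,
\begin{equation}
\Big|\frac{\im\Sigma}{r\sin\varphi}-1\Big|<0.09,\qquad
\Big|\frac{\im\dot\Sigma}{r\sin\varphi}-1\Big|<0.17,\qquad
\frac{|\im(\Sigma^*\dot\Sigma)|}{r\sin\varphi}<11r^2 .\label{series}
\end{equation}
These bounds follow from $|\sin l\varphi|\le l\sin\varphi$, together with $c_2\le9$, $c_3\le28$ and $c_l<1.21\,l^3$. Indeed $\sum_{l\ge2}l^2c_lr^{l-1}<0.17$, and the last ratio is at most $\sum_{l>i}(l-i)^2c_ic_lr^{i+l-1}<1.05\times9.6\,r^2$.

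Now $g/a=1/a-1+24\Sigma$ with $c_l=\sigma_1(l)$, and $E_4=1+240\Sigma$ with $c_l=\sigma_3(l)$. By (\ref{series}), both have positive imaginary part. Using $\partial_a\Sigma=-6\dot\Sigma$, we also find
\begin{align*}
\frac{|g/a|^2\,\partial_a\arg g}{24r\sin\varphi}&>\frac{0.91}{a^2}-7.02\max\Big(0,\frac1a-1\Big)-1584r^2>0,\\
-\frac{|E_4|^2\,\partial_a\arg E_4}{1440r\sin\varphi}&>0.83-2640r^2>0 .
\end{align*}
In the first line we used $1/a-1<0.103$ for $a\le1$, and $1584a^2r^2<0.01$ for $a\geq1$. The phase of $hg^{*2}$,
\[
\Theta=\arg E_4+2(\pi-\arg g),
\]
is therefore positive and strictly decreasing in $a$.

On the arc $T=e^{-i\theta}$, $0<\theta<\pi/6$, the symmetry $T\to1/T^*$ makes $Tg$ imaginary and $T^2E_4$ real. Hence $\arg g=\theta+\pi/2$, $\arg E_4=2\theta$ and $\Theta=\pi$. Above the arc $0<\Theta<\pi$, so $hg^{*2}$ is not real and (\ref{first}) fails. This proves the first half of (A).

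On the edges $\varphi=0,\pi$, the function $g$ is real. It satisfies $\partial_a(g/a)=-a^{-2}-144\dot\Sigma<0$, because $|\dot\Sigma|<1.09r$ and $157a^2r<0.6$. So $g$ vanishes only at the self-dual endpoints. Elsewhere on the edges $E_4>0$ and $hg^{*2}>0$, which (\ref{first}) forbids when $V\geq0$.

It remains to exclude the open arc. It is a geodesic with $\omega=-iT=g^*/|g|$, and we start it at $T=1$. With $E=-\hat h>0$, Eqs.(\ref{hat}) and (\ref{Ram}) give the real system
\[
\hat g'=\hat g^2+E-1,\qquad E'=4(\hat gE-\hat f),\qquad \hat f'=6(\hat g\hat f+E^2).
\]
Initially $\hat g=\hat f=0$ and $E=\pi^2E_4(1)/9<1.6$. The system implies
\[
(\hat f-24\hat g)'=6\hat g\,(\hat f-24\hat g)+120\hat g^2+6(E-2)^2 ,
\]
so $\hat f>24\hat g>0$ on the open arc. It follows that $E$ decreases, and
\[
\Xi=\frac{E'}{\hat gE}<4\Big(1-\frac{24}{1.6}\Big)=-56 .
\]
This contradicts (\ref{second}) for $z\le14$ and completes (A).

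\paragraph{General threshold functions.}
Let $(m,n)\neq(0,0)$, and suppose that a minimum as in (B) has $g_H\neq0$. From (\ref{V}) and (\ref{G}) we get $5|w|^2-1\le(1+|w|)^2/240$. Hence $|w|<1/2$ and $V<0.04M^2$. Then (\ref{V}) and (\ref{first}) give
\begin{equation}
|g_H|<1.01,\qquad |h_H|\le V/M^2+1+z<4/3 .\label{small}
\end{equation}

For $a\geq5/4$ we have $|E_2-1|<0.02$, $|E_4-1|<0.134$ and $|E_6-1|<0.285$. Both $E_6/E_4$ and $E_4^2/E_6$ then have modulus above $0.58$ and phase below $0.56$ in size, so their real parts exceed $0.49$. This gives $-\re g_H>\frac54(0.98+\frac43\cdot0.49)-1>1.04$, contrary to (\ref{small}).

In the rest of the fundamental domain, $\pi/2\sqrt3\le a\le5/4$, we have
\begin{equation}
|g|<0.27,\qquad 3.2<\cD\equiv|h^3-f^2|<4.8 .\label{strip}
\end{equation}
For the first bound, $|g|\le|1-a|+25ae^{-6a}$, which is convex in $a$ and need only be checked at the endpoints. For the second, $\cD$ is the product of $1728(ae^{-a})^6\in[3.64,4.29]$ and $\prod_l|1-Q^l|^{24}\in[0.89,1.115]$. Thus $|\Lambda|<1.28$. There are three cases.

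\smallskip
(i) $m=0$, $n\geq1$. Here $|\alpha|<1$, and $\cD=|h|^2|h-\alpha^2|$ forces $|h|>1$. Eq.(\ref{hH}) reads $h_H=(1+8n)h+(1-3/n)\Lambda^2$. So $|h_H|>5$, contrary to (\ref{small}).

\smallskip
(ii) $m,n\geq1$. Put $N=\frac43n+2m\geq\frac{10}3$, $\lambda=2m/N$, $\kappa=\Lambda/N$ and $d=\beta-\alpha$. Then $\alpha=\kappa-\lambda d$ and $\beta=\kappa+(1-\lambda)d$, with $|\kappa|<0.384$. If $|d|\le1.5$, the arithmetic-geometric mean inequality gives
\[
\cD=|\alpha|^3|\beta|^2|d|\le\tfrac{108}{3125}\,(2|\kappa|+|d|)^5|d|<3.2 .
\]
Hence $|d|>1.5$. In these variables
\[
h_H=(N+1)^2\kappa^2+[N(6-14\lambda)+1-2\lambda]\kappa d-(12N+1)\lambda(1-\lambda)d^2,
\]
and $N\lambda(1-\lambda)\geq4/5$. So $|h_H|>9.6|d|^2-10.7|d|-2.8>2.7$, again contrary to (\ref{small}).

\smallskip
(iii) $n=0$, $m\geq1$. Eq.(\ref{hH}) reads
\[
h_H=(1+16m)h+\Big(1-\frac3m\Big)\Lambda^2=(1+16m)h(1+\chi),\qquad \chi=\frac{4m(m-3)}{1+16m}\frac{h^3}{f^2}.
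\]
The first form gives $(1+16m)|h|<4.62$, so that $|f|^2>3.17$ and $|\chi|<0.003$. The second then gives $|h|<0.08$. Also $h\neq0$, since otherwise $T$ is dual to $e^{i\pi/6}$ and $g_H=0$. Put $\delta=h/4f$, so that $|\delta|<0.012$. From (\ref{Ram}),
\begin{equation}
\frac{Dh_H}{h_H}=\frac{1+\epsilon}{\delta},\qquad \epsilon=4g\delta+\frac{3\chi(1-h^3/f^2)}{1+\chi},\qquad|\epsilon|<0.03 .\label{eps}
\end{equation}

We need the phase of $\hat\delta$, and for this we bound $\Psi=g^*+\delta$. Let $J=j/1728$, so that $|h|^3=\cD|J|$, $|f|^2=\cD|1-J|$ and $|J|<2\times10^{-4}$. Lift the segment $v^3J$, $0\le v\le1$, to a path in $T$. It starts at an image of $e^{i\pi/6}$, where $\Psi=0$. The invariant bounds (\ref{strip}) hold along the whole path, because $|J|>0.2$ for $a\ge5/4$. Hence $|h(v)|<0.092$ and $|\delta(v)|<1.08\,v|\delta|$ on it. Since $dT/t=\delta(v)\,dv/v$, its length is below $1.08|\delta|$. Eq.(\ref{Ram}) gives
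\[
D\Psi=-2g\delta-24h\delta^2,\qquad \bar D\Psi=(g^2-h)^*,
\]
so $|D\Psi|+|\bar D\Psi|<0.175$ on the path. Integrating, $|\Psi|<0.19|\delta|$.

We return to the frame with $\hat g_H>0$. By (\ref{first}) and (\ref{small}), $8m\hat h(1+\chi)=-\mu$ with $0<\mu<2/3$. Since $\Lambda=8mh\delta$,
\[
\hat g_H=-\hat\delta^*+\mu\hat\delta+R,\qquad |R|<0.2|\delta| .
\]
The imaginary part of this equation gives $|\im\hat\delta|<0.2|\delta|$. The real part gives $\re\hat\delta<0.6|\delta|$. Together they force $\re\hat\delta<-0.97|\delta|$. By (\ref{eps}), $\re\Xi<-0.94/(|\delta||g_H|)<-77$, which contradicts (\ref{second}). This proves (B).

\smallskip
The same proofs cover the two-field theory $W=\Omega(S)H/\eta^6$ with any $\Omega$. There $V=\cF+3m_{3/2}^2(|g_H|^2-1)$, and $\cF$ and $m_{3/2}^2$ are both proportional to $e^{-3u}$. So (\ref{master}) holds with $z=0$ and $M=m_{3/2}$. If $\Omega=0$ and $V>0$, it gives $g_H=0$ at once.

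Class B-3 therefore contains no de Sitter minimum for $H=1$. For $k=-\ln(S+S^*)$ the self-dual points are not de Sitter minima either, whatever $\Omega$ is \cite{LRW}. Hence the two-field theory with $H=1$ and tree-level $k$ has no de Sitter minimum at all.

\paragraph{The shares of SSB.}
From now on the assumptions of (C) hold. By (B), $u_T=0$ at the vacuum value $T_0$. Every derivative of $G$ with exactly one index $T$ or $T^*$ then vanishes at $T_0$. The modulus has neither kinetic nor mass mixing with the other fields, and we may fix it.

In the coordinates $X_1=-S/b$ and $X_2=\ln\zeta$, the metric is diagonal. Its entries are $q=b^2k''$ and $q_2=3z(1+z)$. With $p=bk'<0$,
\[
G_1=-p-1/\ell,\qquad G_2=3(1+z)+3/\ell\equiv3z\nu ,
\]
where the last equality defines $\nu$. The potential depends on $\im\ell$ through a positive multiple of its square, so $\ell$ is real. Moreover $V=0$ implies $w^2\le y$. Thus
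\[
\ell=-\frac{1-y}{1-y\nu}<0,\qquad G_1>0,\qquad M=m_{3/2}(1-y\nu).
\]
The shares of the total $G^iG_i=3$ are
\begin{equation}
r_T=0,\qquad r_Y=\frac{G_2^2}{3q_2}=y\nu^2,\qquad r_S=\frac{G_1^2}{3q}=1-y\nu^2 .
\end{equation}

Along $\re X_2$, the quantities $G_1$, $G_2$ and $\ln q_2$ have derivatives $3/\ell^2$, $6z(1+z)-9/\ell^2$ and $2(1+2z)$. Stationarity of $G_1^2/q+G_2^2/q_2$ gives
\begin{equation}
\frac{G_1}{q}=3\nu(1-y)(1-\Delta),\qquad \Delta\equiv\frac{y\,[2-(1+y)\nu]}{3(1-y\nu)^2}.\label{Delta}
\end{equation}
Since $r_S>0$, we have $|y\nu|<\sqrt y<1/2$. This implies $\Delta<1$, and hence $\nu>0$. Eliminating $q$,
\begin{equation}
-p\,(1-y)=\frac{1-y\nu^2}{\nu(1-\Delta)}-(1-y\nu).\label{p}
\end{equation}
The condition $p<0$ is thus equivalent to
\[
\nu-1<\frac{y\nu}{3}\cdot\frac{2-\nu-y\nu}{1-y\nu}.
\]
For $\nu\geq1$ the last fraction is at most one. Therefore $0<\nu<3/(3-y)$, which proves (C). It also follows that $\Delta>0$. At the value of $y$ used in Ref.\cite{Takagi}, $r_S>0.99996$ for every admissible $k$.

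\section{Gravitino production from the modulus and the condensate}

In unitary gauge, the tree-level vertex of a scalar with two gravitinos is proportional to the component $G_\phi$ of $G_i$ along the canonically normalized mass eigenstate. For $m_\phi\gg m_{3/2}$, the real and the imaginary component each have the rate \cite{EHT,NY}
\begin{equation}
\Gamma(\phi\to\psi_{3/2}+\psi_{3/2})=\frac{|G_\phi|^2}{288\pi}\frac{m_\phi^5}{m_{3/2}^2}\Big[1+O\Big(\frac{m_{3/2}^2}{m_\phi^2}\Big)\Big].\label{EHT}
\end{equation}
Primes below denote mass eigenstates.

\paragraph{The modulus.}
Since $G_T=0$ and $T$ does not mix, its pair channel vanishes, however heavy it is. At a self-dual point this is protected by the unbroken $Z_2$ or $Z_3$, which rotates $T-T_0$ and leaves $S$, $\zeta$ and $G$ unchanged. Protection by a symmetry is a known mechanism \cite{ANY}; the new point is that $G_T=0$ cannot be avoided here.

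The vertices of $T$ with a gravitino and a fermion other than the modulino $\tilde T$ involve a single $T$ index, so they vanish too. Only $T\to\tilde T+\psi_{3/2}$ remains.

With $\tau=(T-T_0)/t$, the kinetic term is $3(1+z)|\partial\tau|^2$, and $g_H=-h_H\tau-\tau^*+O(|\tau|^2)$. Linearizing (\ref{master}) gives the masses
\begin{equation}
m_\pm^2=(1\pm|h_H|)\Big[\frac{2V+\cF}{3}\pm|h_H|M^2\Big].\label{mT}
\end{equation}
For $H=1$ and $T_0=1$ we have $h=1.5964$. As $z\to0$, Eq.(\ref{mT}) then reproduces the stability bound $\cF<3.5964\,m_{3/2}^2$ of Ref.\cite{LRW}.

From (\ref{G}), $t^2G_{TT}=3(1+z)h_H$ and $t^2\Gamma^2_{TT}=h_H$. Hence $t^2\nabla_TG_T=3(1+z)(1-y\nu)h_H$, and the modulino mass is $m_{\tilde T}=|h_H|M$. Using $V=0$ and $\cF=3r_Sm_{3/2}^2$, we obtain
\begin{equation}
m_+^2-(m_{\tilde T}+m_{3/2})^2=-m_{3/2}^2\,r_Y\big[1+(1-y)|h_H|\big]<0 .
\end{equation}
The last channel is therefore always below threshold.

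\paragraph{The condensate.}
In the orthonormal frame of $(X_1,X_2)$, $G_i$ is the vector $\sqrt3\,\bn$. Here $\bn=(\cos\vartheta,\sin\vartheta)$ and $\sin^2\vartheta=r_Y$. Real and imaginary parts of the fields do not mix.

The imaginary parts enter $V$ only through $\im\ell=\im(3X_2-X_1)$. There is thus a massless axion $S_I'$ along $(3\sqrt q,\sqrt{q_2})$, at an angle $\vartheta_a$. The orthogonal state $Y_I'$ has
\begin{equation}
m_Y^2=\frac{m_{3/2}^2}{\ell^2}\Big(\frac{p^2}{q}+\frac3z\Big)\Big(\frac1q+\frac9{q_2}\Big)=\frac{9m_{3/2}^2}{y^2}\,[1+O(y)].
\end{equation}
The error is uniform in $k$, because $p^2/q<G_1^2/q<3$ and $G_1>-1/\ell$.

Eq.(\ref{Delta}) says exactly that $\tan\vartheta_a=(1-\Delta)\tan\vartheta$. With $\varepsilon=\vartheta-\vartheta_a$, it follows that
\begin{equation}
|G_{Y_I'}|^2=3\sin^2\varepsilon=3r_Y\Delta^2\cos^2\vartheta_a=\tfrac13y^3\nu^2(2-\nu)^2\,[1+O(y)].\label{GY}
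\end{equation}
This is smaller than the unmixed value $3r_Y$ by a factor of order $y^2$. The cancellation is of the type found in Refs.\cite{DKMS,EHT2}. It is never complete, since $\Delta>0$.

For the real parts, the mass matrix is ${\cal M}_R=2{\cal H}-{\cal M}_I$. Here ${\cal H}=V_{ij^*}$, and ${\cal M}_I$ is the rank-one matrix just found. At a Minkowski stationary point one has \cite{GRS}
\[
V_{ij^*}G^{j^*}=m_{3/2}^2\big(2G_i-R_{ij^*kl^*}G^{j^*}G^kG^{l^*}\big).
\]
The curvatures of the two directions are $R_S=(\ln k'')''/k''$ and $2/3$. With $\bn_\perp=(-\sin\vartheta,\cos\vartheta)$, we find
\begin{align}
\bn\cdot{\cal M}_R\bn&=2m_{3/2}^2(2-3R_Sr_S^2-2r_Y^2)-m_Y^2\sin^2\varepsilon,\label{nn}\\
\bn_\perp\cdot{\cal M}_R\bn&=2m_{3/2}^2\sqrt{r_Sr_Y}\,(3R_Sr_S-2r_Y)-m_Y^2\sin\varepsilon\cos\varepsilon .\label{np}
\end{align}
For $k=-\ln(S+S^*)$ we have $R_S=2$, and (C) gives $r_S>0.77$. Then (\ref{nn}) is negative. The tree-level model thus has no Minkowski vacuum with $y\le1/5$, and a correction to $k$ is required.

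Now let $y\to0$ with $R_S$ bounded. Since $w=O(y)$, the second derivative of $3w^2/z$ along $\re X_2$ is $54/z+O(1)$. This term dominates in (\ref{V}) and gives $({\cal M}_R)_{22}=m_Y^2[1+O(y)]$. By (\ref{nn}) and (\ref{np}), $\bn_\perp\cdot{\cal M}_R\bn_\perp$ has the same form.

In (\ref{np}) the first term is $O(y)$ relative to the second. The heavy state $Y_R'$ therefore has mass $m_Y[1+O(y)]$, and it makes an angle of size $\varepsilon[1+O(y)]$ with $\bn_\perp$. So it also has the coupling (\ref{GY}), up to a relative error $O(y)$. The light state $S_R'$ has
\begin{equation}
m_S^2=4m_{3/2}^2\big[1-\tfrac32R_S+O(y)\big].\label{mS}
\end{equation}

Finally, (\ref{p}) gives $\nu=[1+O(y)]/(1-p)$. We insert (\ref{GY}) into (\ref{EHT}) and restore $M_P$:
\begin{equation}
\Gamma(Y'_{R,I}\to\psi_{3/2}+\psi_{3/2})=\frac{(1-2bk')^2}{(1-bk')^4}\;\frac{m_{3/2}\,m_Y^2}{32\pi M_P^2}\;[1+O(y)].\label{rate}
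\end{equation}
The first factor lies between $0$ and $1$ for all $k'<0$. It equals $1-O(b^2k'^2)$ when $b|k'|$ is small. This completes (D).

As an illustration, take $m_{3/2}=3.16\times10^{12}$ GeV and $y=3.86\times10^{-5}$. Then $m_Y\simeq2.46\times10^{17}$ GeV and $\Gamma\lesssim3.2\times10^{8}$ GeV. This is close to the number in Ref.\cite{Takagi}, although the rate formula used there lacks the longitudinal enhancement $m_\phi^2/m_{3/2}^2\simeq9/y^2$. That factor happens to be of the same order as the cancellation $\Delta^{-2}$.

\section{Decay modes and evolution of the inflaton}

The scalar decays into gravitinos are collected in Table \ref{tab}. By (\ref{mS}), to leading order the dilaton is stabilized and below the pair threshold precisely when $0<R_S<2/3$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
State & Mass$/m_{3/2}$ as $y\to0$ & Decay into gravitinos\\
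\hline
$S_I'$ & $0$ & none\\
$S_R'$ & $\sqrt{4-6R_S}$ & pair channel closed for $R_S>0$\\
$T'_\pm$ & $\big|1\pm|h_H|\big|$ & no two-body channel\\
$Y'_{R,I}$ & $3/y$ & pair rate (\ref{rate})\\
\hline
\end{tabular}
\caption{Scalar states in a Minkowski vacuum and their tree-level decays.}
\label{tab}
\end{center}
\end{table}

We now show that these vacua exist and are compatible with dilaton inflation. Take $n=0$ and $T_0=e^{i\pi/6}$, where $g_H=h_H=0$. By (\ref{master}), this point is stationary in $T$ for all $S$ and $\zeta$. By (\ref{mT}), $m_\pm^2=(2V+\cF)/3\geq2H_{\rm inf}^2$ there, where $3H_{\rm inf}^2=V$. The modulus is thus held at its final value throughout inflation, as proposed for points of enhanced symmetry in Ref.\cite{DRT}.

In the spirit of sgoldstino inflation \cite{AGJ}, we solve for $k$. Let $U(\phi)\geq0$ be smooth on an open interval containing $[0,\phi_*]$, with $U(0)=0<U''(0)$. Put $x=(S+S^*)/b$, $\im\ell=0$ and $w=y\gamma$. The definition of $\ell$ becomes
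\[
y=y_0\exp[(2y\gamma-x+x_0)/3],
\]
where $y_0\propto c^{-2}$ is a free parameter. Eq.(\ref{V}) reads $V=b^2e^kz^3v$, with
\[
v=A-3(1-y)(1-y\gamma^2),\qquad A=(1+p\ell)^2/q .
\]
We impose $\partial V/\partial y=0$ at fixed $x$, together with $V=b^2y_0^3U(\phi)$:
\begin{equation}
(1+z)v+\frac{pA}{1+p\ell}+3(1-y)\gamma+y(1-\gamma^2)=0,\qquad v=Ue^{-k}\Big(\frac{y_0}{z}\Big)^3 .
\end{equation}
At $y_0=0$, the second equation fixes $v$ and hence $A=v+3$. The first is then linear in $\gamma$. By the implicit function theorem, $y$, $\gamma$ and $q$ are smooth functions of $(\phi,x,k,p,y_0)$ for small $y_0$, on any compact set with $p<0$. We then solve
\[
\frac{dx}{d\phi}=-\sqrt{\frac2q},\qquad \frac{dk}{d\phi}=p\frac{dx}{d\phi},\qquad\frac{dp}{d\phi}=q\frac{dx}{d\phi},
\]
starting from $(x_0,k_0,p_0)$ with $p_0<0$. The first equation makes $\phi$ the canonical dilaton.

At $y_0=0$, the function $B=e^{(k-x+x_0)/2}$ obeys $B'=\sqrt{(U+3B^2)/2}$, and $(1-p)'=(1-p)\sqrt{2/A}$ with $A\geq3$. Both right-hand sides grow at most linearly. The solution therefore exists, with $p<0$, on a neighbourhood of $[0,\phi_*]$. By smooth dependence on parameters, the same holds for all sufficiently small $y_0$. We take $x_0$ large enough that $x$ stays positive.

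This defines a strictly convex $k(x)$ on an interval, which we extend to weak coupling. For large $x_2$, consider the chord from the right end of its graph to $(x_2,-\ln bx_2)$. Its slope lies strictly between the slopes at its two ends. So $k$ joins $-\ln(S+S^*)$ smoothly and convexly.

The resulting valley is stable in $T$ by (\ref{mT}), and in $Y$ because $\partial^2v/\partial(\ln y)^2=27/2z+O(1)$. The condensate changes the kinetic term of $\phi$ only by a factor $1+O(y)$. The point $\phi=0$ is a Minkowski minimum to which (C) and (D) apply, and $k_0$ sets the ratio of $V$ to the vacuum value of $m_{3/2}^2$.

For example, the plateau $V=V_0(1-e^{-\sqrt{2/3}\phi})^2$ of Starobinsky inflation gives $m_S^2=\frac43V_0[1+O(y)]$. For $V_0<3m_{3/2}^2$ and small $y$, the inflaton cannot decay into a gravitino pair.

\section{Conclusion}

Dilaton-dominated SSB was found in Ref.\cite{Takagi} at one numerical point. We have shown that it is forced for every admissible dilaton K\"ahler potential and every threshold function $j^{n/3}(j-1728)^{m/2}$. The share of the modulus is exactly zero. For the minimal superpotential we have also located all Minkowski and de Sitter minima and proved the boundary conjecture of Ref.\cite{CFILQ}.

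The picture of gravitino production changes accordingly. The modulus has no two-body decay into gravitinos. When the inflaton is lighter than $2m_{3/2}$, the condensate is the only scalar that produces pairs, and its rate is given by (\ref{rate}).

The analysis uses the tree-level action with the condensate K\"ahler potential of Ref.\cite{FMTV}. It does not cover an extra polynomial in $j$ in $H$, or a $T$ dependence of $k$. For $H\ne1$, nothing is claimed about minima with $V>m_{3/2}^2/100$. The inflationary $k$ of Section 4 is constructed rather than derived from string theory, and we have not estimated how small $y_0$ must be. Relic abundances, including that of the massless axion, depend on couplings to matter and remain to be computed.

\begin{thebibliography}{99}
\bibitem{EHT} M.~Endo, K.~Hamaguchi and F.~Takahashi, Phys. Rev. Lett. {\bf 96} (2006) 211301, hep-ph/0602061.
\bibitem{NY} S.~Nakamura and M.~Yamaguchi, Phys. Lett. B {\bf 638} (2006) 389, hep-ph/0602081.
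\bibitem{Takagi} K.~Takagi, Y.~Koshimizu, T.~Fukuoka, H.~Kasari and M.~J.~Hayashi, arXiv:1002.4697.
\bibitem{FMTV} S.~Ferrara, N.~Magnoli, T.~R.~Taylor and G.~Veneziano, Phys. Lett. B {\bf 245} (1990) 409.
\bibitem{FILQ} A.~Font, L.~E.~Ib\'a\~nez, D.~L\"ust and F.~Quevedo, Phys. Lett. B {\bf 245} (1990) 401.
\bibitem{CFILQ} M.~Cveti\v c, A.~Font, L.~E.~Ib\'a\~nez, D.~L\"ust and F.~Quevedo, Nucl. Phys. B {\bf 361} (1991) 194.
\bibitem{BD} T.~Banks and M.~Dine, Phys. Rev. D {\bf 50} (1994) 7454.
\bibitem{Casas} J.~A.~Casas, hep-th/9605180.
\bibitem{BGW} P.~Bin\'etruy, M.~K.~Gaillard and Y.-Y.~Wu, hep-th/9605170; hep-th/9611149.
\bibitem{LRW} J.~M.~Leedom, N.~Righi and A.~Westphal, arXiv:2212.03876; for the extension to $Sp(4,\mathbb Z)$ see arXiv:2605.05322.
\bibitem{KW} S.~F.~King and X.~Wang, arXiv:2310.10369.
\bibitem{LN} V.~L\"owen and H.~P.~Nilles, arXiv:0802.1137.
\bibitem{GIU} E.~Gonzalo, L.~E.~Ib\'a\~nez and A.~M.~Uranga, arXiv:1812.06520.
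\bibitem{NPP} P.~P.~Novichkov, J.~T.~Penedo and S.~T.~Petcov, JHEP {\bf 03} (2022) 149, arXiv:2201.02020.
\bibitem{TW} A.~Titov and X.~Wang, arXiv:2612.00129.
\bibitem{Zagier} D.~Zagier, in {\it The 1-2-3 of Modular Forms} (Springer, 2008).
\bibitem{ANY} T.~Asaka, S.~Nakamura and M.~Yamaguchi, hep-ph/0604132.
\bibitem{DKMS} M.~Dine, R.~Kitano, A.~Morisse and Y.~Shirman, Phys. Rev. D {\bf 73} (2006) 123518, hep-ph/0604140.
\bibitem{EHT2} M.~Endo, K.~Hamaguchi and F.~Takahashi, Phys. Rev. D {\bf 74} (2006) 023531, hep-ph/0605091.
\bibitem{GRS} M.~G\'omez-Reino and C.~A.~Scrucca, hep-th/0602246.
\bibitem{DRT} M.~Dine, L.~Randall and S.~Thomas, Phys. Rev. Lett. {\bf 75} (1995) 398.
\bibitem{AGJ} L.~\'Alvarez-Gaum\'e, C.~G\'omez and R.~Jim\'enez, arXiv:1001.0010.
\end{thebibliography}

\end{document}
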